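\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\title{Orthomorphisms of Maximum Degree\\ by Reversing a $3$-Cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A permutation $\theta$ of a finite field $\F_q$ is an \emph{orthomorphism}
if $\theta(x)-x$ also permutes $\F_q$. Allsop and Wanless proved that $\F_q$
has an orthomorphism of degree $q-3$ precisely when $q\notin\{2,3,5,8\}$, and
two orthomorphisms that differ in exactly three places precisely when
$q\notin\{2,5,8\}$. We give a short, self-contained proof of both statements.
The existence parts reduce to finding a complete mapping with a $3$-cycle,
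which we write down explicitly. The exceptional fields are settled by hand.

\medskip

\noindent Keywords: orthomorphism, complete mapping, permutation polynomial,
Hamming distance.
\end{abstract}

\section{Introduction}

We identify each map $f:\F_q\to\F_q$ with the unique polynomial of degree
below $q$ that induces it, and call the degree of that polynomial the
\emph{degree} of $f$. A permutation $f$ of $\F_q$ is an \emph{orthomorphism}
if $f-\id$ is a permutation, and a \emph{complete mapping} if $f+\id$ is a
permutation. For these maps and their role in the theory of Latin squares,
see \cite{Evans}. Their degree obeys the following bound, due to Niederreiter
and Robinson \cite{NR} for odd $q$ and to Wan \cite{Wan} for even $q$.

\begin{thm}\label{t:bound}
If $q>3$, then no orthomorphism of $\F_q$ has degree greater than $q-3$.
\end{thm}

Our purpose is to give a simpler proof of the theorem of Allsop and Wanless
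\cite{AW} that says for which fields this bound is sharp.

\begin{thm}\label{t:degree}
The field $\F_q$ has an orthomorphism of degree $q-3$ if and only if
$q\notin\{2,3,5,8\}$.
\end{thm}

The \emph{Hamming distance} $H(f,g)$ is the number of points at which the maps
$f$ and $g$ disagree. In \cite{AW}, Theorem~\ref{t:degree} is deduced from the
next result, which we also reprove in full.

\begin{thm}\label{t:distance}
The field $\F_q$ has orthomorphisms $f$ and $g$ with $H(f,g)=3$ if and only if
$q\notin\{2,5,8\}$.
\end{thm}

The proof in \cite{AW} combines four constructions with a separate example for
$q=125$. It takes the prime case from Cavenagh and Wanless \cite{CW}. It also
uses near-linear orthomorphisms \cite{NW}, an extension to prime powers of a
completion theorem for partial orthomorphisms \cite{CHN}, a family of
orthomorphisms in characteristic $2$ \cite{FW}, and a trace criterion for
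roots of cubics \cite{Williams}. Non-existence is quoted from the enumeration
in \cite{SW}. A completion theorem for abelian groups of odd order has since
been published by Kuhl, McGinn and Schroeder \cite{KMS}.

None of those results is needed here. One linear map deals with all the
non-prime orders at once, whatever the characteristic, and one permutation
with three non-trivial cycles deals with all primes $p\ge11$. We keep two
ideas from \cite{AW}, and prove both. One is the root count that leads from
Theorem~\ref{t:distance} to Theorem~\ref{t:degree}. The other is the
three-point switch of \cite[Lemma~8]{AW}, which a change of coordinates turns
into the reversal of a $3$-cycle.

The two constructions occupy \S\ref{s:cycle}. In \S\ref{s:proofs} we derive
Theorems~\ref{t:degree} and~\ref{t:distance}, and for completeness we prove
Theorem~\ref{t:bound} as well. In \S\ref{s:remarks} we identify which of our
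maps has degree $q-3$.

\section{Complete mappings with a $3$-cycle}\label{s:cycle}

A map $\sigma$ is a complete mapping exactly when $-\sigma$ is an
orthomorphism. Negation preserves degrees and Hamming distances, so all three
theorems may be proved for complete mappings instead. The advantage is that
the sums $x+\sigma(x)$ along a cycle of $\sigma$ do not depend on the direction
of the cycle. This symmetry is familiar: it is the reason why a complete
mapping has no $2$-cycle (see \cite{BW}), and it underlies the link with
harmonious graph labellings \cite{BGHJ}.

\begin{lem}\label{l:reverse}
Let $\sigma$ be a complete mapping of $\F_q$ with a $3$-cycle $(a,b,c)$, and
let $\tau$ be obtained from $\sigma$ by replacing that cycle with $(a,c,b)$.
Then $\tau$ is a complete mapping and $H(\sigma,\tau)=3$.
\end{lem}

\begin{proof}
The permutations $\sigma$ and $\tau$ differ precisely at $a$, $b$ and $c$. On
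these three points, each of $\sigma+\id$ and $\tau+\id$ takes the values
$a+b$, $b+c$ and $c+a$.
\end{proof}

We now find such a $\sigma$ for every $q\notin\{2,5,8\}$. Only the additive
group of $\F_q$ matters for this.

\subsection{Fields of non-prime order}

Here a linear map suffices. It is an instance of the standard product
construction for complete mappings \cite{HP}; the cycle types of linear
complete mappings are discussed in general by Bors and Wang \cite{BW}.

\begin{thm}\label{t:nonprime}
Let $q=p^r\ne8$, where $p$ is prime and $r\ge2$. Then $\F_q$ has a complete
mapping with a $3$-cycle.
\end{thm}

\begin{proof}
Identify the additive group of $\F_q$ with $\F_p\times\F_p\times\F_{q/p^2}$,
omitting the last coordinate throughout if $r=2$. If $r>2$ then $q/p^2>2$, so
we can pick $\lambda\in\F_{q/p^2}\setminus\{0,-1\}$. Define
\[
\sigma(x,y,z)=(y,\,-x-y,\,\lambda z),
\quad\text{so that}\quad
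(\sigma+\id)(x,y,z)=\big(x+y,\,-x,\,(\lambda+1)z\big).
\]
Both maps are additive with trivial kernel, so $\sigma$ is a complete mapping.
It has the $3$-cycle
$(1,0,0)\mapsto(0,-1,0)\mapsto(-1,1,0)\mapsto(1,0,0)$.
\end{proof}

\subsection{Fields of prime order}

The prime case of Theorem~\ref{t:distance} is due to Cavenagh and Wanless
\cite{CW}, who found all possible distances in cyclic groups of odd order; see
also the block constructions of Marbach \cite{Marbach}. We need only distance
$3$, for which the following direct argument is enough. We have not compared
the map below with the construction in \cite{CW}, and claim no priority for it.

\begin{thm}\label{t:prime}
Let $p\notin\{2,5\}$ be prime. Then $\F_p$ has a complete mapping with a
$3$-cycle.
\end{thm}

\begin{proof}
For $p=3$ take $x\mapsto x+1$, and for $p=7$ take $x\mapsto2x$, which has the
cycle $(1,2,4)$. Now let $p=2m+1\ge11$, and write $\F_p=\{0,1,\dots,2m\}$. Let
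$Z$ be the cycle on $\{3,4,\dots,m+1\}$ that climbs through the odd numbers
and descends through the even ones. Its pairs of neighbours are $\{3,4\}$,
$\{m,m+1\}$, and $\{x-1,x+1\}$ for $4\le x\le m$. Define
\[
\sigma=(0,1,2)\;Z\;(m+2,m+3,m+4),
\]
with the remaining points fixed. The sums $x+\sigma(x)$ are as follows.
\[
\begin{array}{l|l}
\text{points }x & \text{values of }x+\sigma(x)\text{ modulo }2m+1\\ \hline
0,\,1,\,2 & 1,\,2,\,3\\
m+2,\,m+3,\,m+4 & 4,\,5,\,6\\
3,\,4,\dots,m+1 & 7,\ \ 2m+1,\ \text{ and }\ 8,\,10,\dots,2m\\
m+5,\dots,2m & 9,\,11,\dots,2m-1
\end{array}
\]
Each of $1,2,\dots,2m+1$ occurs once, so $\sigma$ is a complete mapping.
\end{proof}

For example, $p=13$ gives $\sigma=(0,1,2)(3,5,7,6,4)(8,9,10)(11)(12)$.

\section{Proofs of the theorems}\label{s:proofs}

Recall that $\sum_{x\in\F_q}x^k$ equals $-1$ when $k$ is a positive multiple
of $q-1$, and vanishes for all other $k\ge0$. Hence, if
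$f=\sum_{i=0}^{q-1}c_ix^i$, then
\begin{equation}\label{e:coeff}
\sum_{x\in\F_q}x^jf(x)=-c_{q-1-j}\qquad(0\le j\le q-2).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:bound}]
Let $\sigma=\sum c_ix^i$ be a complete mapping. As $\sigma$ is a permutation,
$c_{q-1}=-\sum_x\sigma(x)=0$. For any map $f$, let $e(f)$ be the sum of
$f(x)f(y)$ over all $2$-subsets $\{x,y\}$ of $\F_q$. If $f$ is a permutation,
then $e(f)$ is the coefficient of $t^{q-2}$ in $\prod_x(t-x)=t^q-t$, which is
zero because $q>3$. Therefore
\[
0=e(\sigma+\id)-e(\sigma)-e(\id)=\sum_x x\sum_{y\ne x}\sigma(y)
=-\sum_x x\,\sigma(x)=c_{q-2}.\qedhere
\]
\end{proof}

Only one of the exceptional fields takes any work. The next fact is known from
\cite{SW}; we prove it without enumeration.

\begin{lem}\label{l:eight}
No complete mapping of $\F_8$ has degree $5$.
\end{lem}

\begin{proof}
Suppose that $f=\sum_{i=0}^5c_ix^i$ and $g=f+\id$ are permutations, with
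$c_5\ne0$. We may assume that $c_0=0$. The cubes of the elements of $\F_8$ sum
to zero, and $x=x^8$ on $\F_8$, so \eqref{e:coeff} gives
\[
0=\sum_x\big(g(x)^3+f(x)^3+x^3\big)
=\sum_x x^2f(x)+\Big(\sum_x x^4f(x)\Big)^2=c_5+c_3^2.
\]
Put $u=c_3^4$, so that $u^2=c_3$ and $u^4=c_5\ne0$. Then
$T(x)=ux+u^2x^2+u^4x^4$ is the trace of $ux$, an additive map onto $\F_2$.
Moreover $f(x)=xT(x)+L(x)$, where $L(x)=c_1x+(c_2+u)x^2+c_4x^4$ is additive.

Let $V$ be the kernel of $T$ and $V'$ its other coset. On $V$ we have $f=L$ and
$g=L+\id$, so $f(V)$ and $g(V)$ are subgroups of index $2$. On $V'$ we have
$f=L+\id$, so $f(V')$ is a coset of $g(V)$. But $f(V')$ is also the complement
of $f(V)$, and hence a coset of $f(V)$. Thus $f(V)=g(V)$; call this subgroup
$W$. For each $x\in\F_8$, the values $f(x)$ and $g(x)$ are now both inside $W$
or both outside it. So $x=f(x)+g(x)\in W$ for every $x$, a contradiction.
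\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:degree} and~\ref{t:distance}]
Suppose that $q>3$ and that $\sigma,\tau$ are complete mappings with
$H(\sigma,\tau)=3$. Then $\sigma-\tau$ is a non-zero polynomial with $q-3$
roots, so $\sigma$ or $\tau$ has degree at least $q-3$. By
Theorem~\ref{t:bound}, that degree is exactly $q-3$.

Lemma~\ref{l:reverse} and Theorems~\ref{t:nonprime} and~\ref{t:prime} provide
two complete mappings at distance $3$ whenever $q\notin\{2,5,8\}$. This proves
the existence claims in both theorems.

For the converses, $\F_2$ has no complete mapping at all. A map of degree $0$
does not permute $\F_3$. A quadratic $ax^2+bx+c$ does not permute $\F_5$, since
it takes equal values at $x$ and $-b/a-x$. With Lemma~\ref{l:eight}, this rules
out degree $q-3$ for $q\in\{2,3,5,8\}$. By the first paragraph, it also rules
out distance $3$ for $q\in\{5,8\}$.
\end{proof}

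\section{Concluding remarks}\label{s:remarks}

The root count does not say which of two maps has degree $q-3$, but for our
constructions this is easy to decide. The map $\sigma$ of
Theorem~\ref{t:nonprime} is additive, so its degree is at most $q/p$. For $q>4$
this is less than $q-3$, and hence the map $\tau$ of Lemma~\ref{l:reverse} has
degree $q-3$.

For a prime $p\ge11$, the map $\sigma$ of Theorem~\ref{t:prime} already has
degree $p-3$. Indeed, the cubes of the elements of $\F_p$ sum to zero, so the
identity $(y+x)^3+(y-x)^3=2y^3+6x^2y$ yields
\[
6\sum_x x^2\sigma(x)=\sum_x\big(\sigma(x)-x\big)^3.
\]
Each of the two $3$-cycles contributes $-6$ to the right side, while $Z$
contributes $6$ if $m$ is even and $0$ if $m$ is odd. By \eqref{e:coeff}, the
coefficient of $x^{p-3}$ in $\sigma$ is $1$ when $p\equiv1\bmod4$, and $2$ when
$p\equiv3\bmod4$.

Finally, the table in the proof of Theorem~\ref{t:prime} makes no use of
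primality. It gives a complete mapping of $\Z_n$ with a $3$-cycle for every odd
$n\ge9$.

\end{document}
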